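\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Certified calibration of click-counting detectors for arbitrary quantum light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a calibration method for click-counting detectors which uses laser light only and yields an error bound for arbitrary quantum states.
Neither a uniform splitting, nor a model of the response function, nor a truncation of the Fock space is required.
If the detector has the overall loss $\ell$ and none of its independent bins receives more than a fraction $\tau$ of the light, an accuracy $\delta$ for coherent states implies, up to logarithms, the accuracy $\delta^{\ell/(\ell+\tau)}$ for all states, irrespective of their energy or entanglement.
We turn this relation into a certificate for finite data and prove that no calibration with classical light attains a better exponent.
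For $N$ bins with unequal and polarization-dependent linear responses, the error after $M$ pulses is of the order $\sqrt{N/M}$, and we show that this scaling cannot be improved by any quantum probe.
\end{abstract}

\maketitle

\section{Introduction}
Photonic quantum technologies rely on detectors whose action on quantum light is known.
These detectors are usually calibrated with an attenuated laser.
Afterward, they are exposed to Fock states, squeezed light, or one part of an entangled state.
A calibration should therefore come with an error bar that survives this change of the input.

Click-counting detectors are a widely used example.
They distribute the light over $N$ spatial or temporal bins, each monitored by an on/off detector~\cite{Achilles,Fitch,SVA12}.
Bohmann \textit{et al.}~\cite{Bohmann} showed that the response function of such a device can be read off from the click moments of coherent states.
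A regression of this function then gives the efficiency, the dark counts, and the positive operator-valued measure (POVM).
Their method presupposes identical bins, and it returns only an average when this fails, as it did in their experiment because of polarization mixing.
Moreover, the error bars refer to the fitted model.
They do not tell us how a deviation from that model, too small to be seen with a laser, affects the response to nonclassical light.

Several other approaches have been developed.
Unequal or unspecified bins have been included in tests of nonclassicality~\cite{Lee,Sperling17}.
Detector tomography~\cite{Lundeen} avoids a model and now handles very large devices~\cite{Schapeler25,Schapeler26}, but it rests on a numerical inversion in a truncated Fock space.
Its rigorous error bounds are formulated in finite dimensions and grow with the dimension~\cite{Wang,Zambrano}.
Bounds based on the Fisher information concern the local estimation of parameters in a given model~\cite{Barbieri,Das}.
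Closest to our problem is the work of Pereira, Zhuang, and Banchi~\cite{Pereira}, who transfer errors from coherent states to other inputs of an arbitrary channel.
In their general bound, the coherent-state error is amplified by a factor of the order $e^{n\ln n}$ for a photon-number cutoff $n$, and a truncation error is added.
Their setting includes lossless channels and energies beyond those of the probes, and it makes no use of the structure of a detector.

In this paper, we show that loss and multiplexing make the calibration a stable problem.
We obtain a power-law bound on the error for all quantum states, which is independent of their energy and whose exponent $\gamma$ approaches one for many bins.
After $M$ laser pulses, the certified error is $M^{-\gamma/2+o(1)}$, and we prove that this rate is optimal for classical light.
For linear but unequal bins, we also determine the optimal scaling with both $M$ and $N$ among all quantum strategies.
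To our knowledge, these results are new, whereas the tools have a history.
Power-law stability from analyticity is known for ill-posed differential equations~\cite{John} and for the recovery of distributions from lossy samples~\cite{PSW}.
Estimating operators through their coherent-state kernels is standard in the theory of Toeplitz operators~\cite{BC,Fulsche}.

We proceed in the following order.
Section~\ref{sec:method} contains the detector model and the central error bound, which is adapted to finite data in Sec.~\ref{sec:data}.
Its optimality is proved in Sec.~\ref{sec:optimal}, and linear responses are treated in Sec.~\ref{sec:linear}.
Imperfections and applications are the subjects of Secs.~\ref{sec:imperfections} and~\ref{sec:applications}, and Sec.~\ref{sec:conclusion} concludes.

\section{Response-based detector characterization}\label{sec:method}
In this section, we first describe the detectors under study and the error of a calibration.
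We then bound this error in terms of the response to coherent light.

\subsection{Detector model}
Consider a field with $d$ modes, e.g., $d=2$ polarizations, and coherent states $|\alpha\rangle$ with $\alpha\in\mathbb C^d$.
A passive network sends the fractions $\tau_1,\dots,\tau_J>0$ of the light to $J$ independent units.
The remainder,
\begin{equation}
\ell=1-\sum_{j=1}^J\tau_j>0,
\end{equation}
is lost.
Unit $j$ is described by an arbitrary unknown POVM $\hat B_j(x)$ with finitely many outcomes $x$.
Two cases are of particular interest.
For $J=N$, each unit is one on/off bin.
For $J=1$, the entire detector behind the loss is a black box, and $x$ is the total number of clicks.

The $\tau_j$ only need to be upper bounds on the actual transmissions.
If the network maps $\alpha$ to $T_j\alpha$, with a matrix obeying $T_j^\dagger T_j\leq\tau_j$, the lossy transformation $T_j/\sqrt{\tau_j}$ can be absorbed into $\hat B_j$.
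Unequal splittings, polarization mixing, dark counts, and nonlinear responses are thus included.

We define the response of unit $j$ as
\begin{equation}\label{eq:response}
p_j(x|\alpha,\beta)=
\frac{\langle\sqrt{\tau_j}\alpha|\hat B_j(x)|\sqrt{\tau_j}\beta\rangle}
{\langle\sqrt{\tau_j}\alpha|\sqrt{\tau_j}\beta\rangle},
\end{equation}
which is an entire function of $\alpha^\ast$ and $\beta$.
Its diagonal, $p_j(x|\alpha)=p_j(x|\alpha,\alpha)$, is the distribution measured with laser light.
For an on/off bin, the no-click probability is $m_j(\alpha)=e^{-\Gamma_j(\alpha)}$, where $\Gamma_j$ is the response function of Ref.~\cite{Bohmann}.
The network maps coherent states to products of coherent states.
Hence, the POVM for the pattern $\mathbf x=(x_1,\dots,x_J)$ is given by
\begin{equation}\label{eq:POVM}
\langle\alpha|\hat\Pi(\mathbf x)|\beta\rangle
=\langle\alpha|\beta\rangle\prod_{j=1}^Jp_j(x_j|\alpha,\beta).
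\end{equation}
For identical bins, the sum over all patterns with $k$ clicks is the normally ordered binomial POVM of Refs.~\cite{SVA12,Bohmann}.

Let $\hat\Pi'$ be the result of a calibration.
For a state $\hat\rho$ of the field $F$ and an arbitrary second system, we define the errors
\begin{equation}\label{eq:error}
\begin{aligned}
\varepsilon_\rho&=\frac12\sum_{\mathbf x}
\big\|{\rm tr}_F\{[\hat\Pi(\mathbf x)-\hat\Pi'(\mathbf x)]\hat\rho\}\big\|_1,\\
\varepsilon&=\sup_{\hat\rho}\varepsilon_\rho .
\end{aligned}
\end{equation}
The quantity $\varepsilon$ is the diamond distance of the two measurements.
It bounds the error of the probability of any event for any state.
It does not increase when patterns are merged, so that it also applies to the click-counting statistics.

\subsection{Analytic continuation of the response}
For a vector with components $D_x$, we write $\|D\|=\frac12\sum_x|D_x|$, and we set $r=|\alpha-\beta|$.
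For normalized vectors, the Cauchy-Schwarz inequality gives $\sum_x|\langle\phi|\hat B_j(x)|\chi\rangle|\leq1$.
Together with $|\langle\alpha|\beta\rangle|=e^{-r^2/2}$, this yields
\begin{equation}\label{eq:growth}
\sum_x|p_j(x|\alpha,\beta)|\leq e^{\tau_jr^2/2}.
\end{equation}
We say that a vector $D(\alpha,\beta)$ of entire functions of $\alpha^\ast$ and $\beta$ has the type $\tau$ if $\|D(\alpha,\beta)\|\leq e^{\tau r^2/2}$.
In particular, the difference $D_j=p_j-p_j'$ of two responses has the type $\tau_j$.

Suppose that $D$ has the type $\tau$ and that $\|D(\alpha,\alpha)\|\leq s$ for all $\alpha$.
Choose $L>0$ with $e^{-L}\leq s$.
For a point $\alpha_0$, a unit vector $v$, and phase factors $\zeta_x$, consider the entire function
\begin{equation}
F(w)=\frac12\sum_x\zeta_xD_x(\alpha_0+w^\ast v,\alpha_0+wv).
\end{equation}
On the real axis, $|F|\leq s$.
In the strip $|{\rm Im}\,w|\leq Y=\sqrt{L/(2\tau)}$, we have $|F|\leq e^{2\tau Y^2}=e^L\leq se^{2L}$.
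Hadamard's three-lines theorem, applied to both halves of the strip, therefore gives
\begin{equation}\label{eq:threelines}
|F(w)|\leq s\,e^{\Lambda|{\rm Im}\,w|},\qquad\Lambda=\sqrt{8\tau L},
\end{equation}
for $|{\rm Im}\,w|\leq Y$.

This has two consequences.
First, let $s=\delta=e^{-L}$, $\alpha_0=(\alpha+\beta)/2$, $v=(\beta-\alpha)/(ir)$, and $w=ir/2$.
Maximizing over the $\zeta_x$, we obtain
\begin{equation}\label{eq:offdiag}
\|D(\alpha,\beta)\|\leq\exp\left[\frac{\tau r^2}{2}-\frac{\tau(r_0-r)_+^2}{2}\right],
\end{equation}
where $r_0=\sqrt{2L/\tau}$ and $y_+=\max\{y,0\}$.
For $r>r_0$, this is just the definition of the type.
Second, for $L\geq1/2$, a disk of radius $1/\Lambda$ around a real $w$ lies in the strip.
Cauchy's estimate then gives $|F'(w)|\leq e\Lambda s$, so that
\begin{equation}\label{eq:lipschitz}
\|D(\alpha,\alpha)-D(\beta,\beta)\|\leq e\Lambda s\,|\alpha-\beta|.
\end{equation}
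The slope of the deviation is thus proportional to its size, which will allow us to work with few probe amplitudes.

\subsection{From coherent light to arbitrary states}
Now assume that two detectors with the same $\tau_j$ satisfy
\begin{equation}\label{eq:assumption}
\|p_j(\cdot|\alpha)-p_j'(\cdot|\alpha)\|\leq\delta_j<1
\end{equation}
for all $\alpha$ and $j$.
In Eq.~\eqref{eq:POVM}, we replace the factors $p_j$ by $p_j'$ one at a time.
We apply Eq.~\eqref{eq:offdiag} to the exchanged factor and Eq.~\eqref{eq:growth} to the others, and find
\begin{equation}\label{eq:kernel}
\frac12\sum_{\mathbf x}|\langle\alpha|\hat\Pi(\mathbf x)-\hat\Pi'(\mathbf x)|\beta\rangle|
\leq\sum_{j=1}^Je^{-V_j(r)},
\end{equation}
with $V_j(r)=[\ell r^2+\tau_j(r_j-r)_+^2]/2$ and $r_j^2=2\ln(1/\delta_j)/\tau_j$.

By purification, it suffices to consider pure states $|\Psi\rangle$ in Eq.~\eqref{eq:error}.
With suitable Hermitian operators $-1\leq\hat U_{\mathbf x}\leq1$ on the second system, we have $\varepsilon_\Psi=\langle\Psi|\hat O|\Psi\rangle$, where
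\begin{equation}\label{eq:O}
\hat O=\frac12\sum_{\mathbf x}[\hat\Pi(\mathbf x)-\hat\Pi'(\mathbf x)]\otimes\hat U_{\mathbf x}
\end{equation}
obeys $-1\leq\hat O\leq1$.
On both sides of $\hat O$, we insert $\hat 1=\int d\mu(\alpha)|\alpha\rangle\langle\alpha|$ with $d\mu(\alpha)=d^{2d}\alpha/\pi^d$.
The squared norm $Q(\alpha)$ of the vector $\langle\alpha|\Psi\rangle$ is the Husimi function of the field, with $\int Q\,d\mu=1$.
Using $\sqrt{Q(\alpha)Q(\beta)}\leq[Q(\alpha)+Q(\beta)]/2$, we get
\begin{equation}\label{eq:schur}
\begin{aligned}
\varepsilon_\Psi
&\leq\sum_j\iint d\mu(\alpha)d\mu(\beta)\sqrt{Q(\alpha)Q(\beta)}\,e^{-V_j(r)}\\
&\leq\sum_j\frac{2}{(d-1)!}\int_0^\infty dr\,r^{2d-1}e^{-V_j(r)}.
\end{aligned}
\end{equation}

Let $\gamma_j=\ell/(\ell+\tau_j)$.
The function $V_j$ takes its minimum $\gamma_j\ln(1/\delta_j)$ at $r_\ast=(1-\gamma_j)r_j$.
Since $V_j(r)-\ell r^2/2$ is convex, $V_j(r)\geq V_j(r_\ast)+\ell(r-r_\ast)^2/2$.
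Substituting $y=\sqrt\ell\,r$, we arrive at our central result: Eq.~\eqref{eq:assumption} implies
\begin{equation}\label{eq:main}
\varepsilon\leq\sum_{j=1}^J\mathcal E(\delta_j,\tau_j),\qquad
\mathcal E(\delta,\tau)=\frac{A_d(a)}{\ell^d}\,\delta^{\gamma},
\end{equation}
where
\begin{equation}\label{eq:gamma}
\begin{gathered}
\gamma=\frac{\ell}{\ell+\tau},\qquad a=\sqrt{2\gamma(1-\gamma)\ln(1/\delta)},\\
A_d(a)=\frac{2}{(d-1)!}\int_0^\infty dy\,y^{2d-1}e^{-(y-a)^2/2}.
\end{gathered}
\end{equation}
The factor $A_d(a)$ is of the order $(1+a)^{2d-1}$ and thus only logarithmic in $\delta$.
For a single mode, $A_1(a)\leq2+\sqrt{8\pi}\,a$.

Let us stress that Eq.~\eqref{eq:main} contains no property of the input state.
Loss alone makes the exponent positive, $\gamma=\ell$ for $J=1$, and multiplexing drives it toward one; see Table~\ref{tab:gamma}.
If $\tau\ln(1/\delta)\leq\ell$, then $a\leq\sqrt2$ and $\delta^\gamma\leq e\delta$, so that the bound is linear in $\delta$.
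As an illustration, $d=1$, eight bins with $\tau_j=0.3/8$, and $\delta_j=10^{-4}$ give $\varepsilon<0.013$.

\begin{table}[b]
\caption{The exponent $\gamma$ in Eq.~\eqref{eq:gamma} for $J$ units with $\tau_j=(1-\ell)/J$.}\label{tab:gamma}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$1-\ell$ & $J=1$ & $J=2$ & $J=8$ & $J=1024$\\
\hline
0.3 & 0.700 & 0.824 & 0.949 & 0.9996\\
0.9 & 0.100 & 0.182 & 0.471 & 0.9913
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Calibration with finite data}\label{sec:data}
Condition~\eqref{eq:assumption} involves all coherent amplitudes, whereas an experiment provides finitely many pulses.
In the following, we close this gap.
From now on, $\tau=\max_j\tau_j$, and $\gamma$ is the corresponding exponent.

\subsection{Reconstruction of the response}
We fix an accuracy $\delta=e^{-L}<1/6$, a failure probability $\omega$, and a maximal amplitude $R$.
We choose a finite set $G$ of probe amplitudes in the ball $|\alpha|\leq R$, such that each point of the ball lies within the distance
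\begin{equation}\label{eq:spacing}
h=\frac{1}{16\sqrt{\tau L}}
\end{equation}
of $G$.
This ensures $e\Lambda h\leq1/2$, and it is possible with $|G|\leq(1+2R/h)^{2d}$.
If no unit has more than $X$ outcomes, we send
\begin{equation}\label{eq:M0}
M_0=\left\lceil\frac{\ln(2^XJ|G|/\omega)}{2\delta^2}\right\rceil
\end{equation}
independent pulses for each amplitude, i.e., $M=|G|M_0$ in total.
By Hoeffding's inequality~\cite{Hoeffding}, the frequency of a given set of outcomes exceeds its probability by more than $\delta$ with a probability of at most $e^{-2M_0\delta^2}$.
We sum over all such sets, units, and amplitudes.
With a probability of at least $1-\omega$, the recorded frequencies $f_j$ then satisfy $\|f_j(\cdot|\alpha)-p_j(\cdot|\alpha)\|\leq\delta$ for all $j$ and all $\alpha\in G$.
The statements in this section refer to this event.

We call a model of the form~\eqref{eq:response} a valid fit if
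\begin{equation}\label{eq:fit}
\|f_j(\cdot|\alpha)-p_j'(\cdot|\alpha)\|\leq\delta
\quad\text{for all $j$ and $\alpha\in G$}.
\end{equation}
A valid fit exists, because the true detector is one, and the conditions are convex in the $\hat B_j'$.
How the fit is found is irrelevant.
One may try a linear response function first and enlarge the ansatz until Eq.~\eqref{eq:fit} holds.
The POVM then follows from Eq.~\eqref{eq:POVM}.
Any valid fit obeys $\|D_j(\alpha,\alpha)\|\leq2\delta$ on $G$.

\subsection{Certificate for all states}
Let $\star$ denote the saturated outcome of a unit, in which all its bins click.
We assume that brighter light does not undo the saturation,
\begin{equation}\label{eq:monotone}
p_j(\star|\lambda\alpha)\geq p_j(\star|\alpha)\quad\text{for }|\alpha|=R,\ \lambda\geq1.
\end{equation}
We further require that the fit saturates, $p_j'(\star|\alpha)\geq1-\delta$ for $|\alpha|\geq R$.
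This can be checked on the fit, and it can be met whenever the true detector has the same property.

Let $s$ be the larger of $\delta$ and $\sup_\alpha\|D_j(\alpha,\alpha)\|$.
Inside the ball, Eqs.~\eqref{eq:lipschitz} and~\eqref{eq:spacing} give $\|D_j(\alpha,\alpha)\|\leq2\delta+s/2$.
On its surface, we thus have $p_j(\star|\alpha)\geq1-3\delta-s/2$, and Eq.~\eqref{eq:monotone} extends this inequality to the outside.
There, both distributions put at least this weight on $\star$, so that $\|D_j(\alpha,\alpha)\|\leq3\delta+s/2$.
Altogether, $s\leq3\delta+s/2$, i.e., $s\leq6\delta$.
With the confidence $1-\omega$, every valid and saturating fit therefore satisfies
\begin{equation}\label{eq:certificate}
\varepsilon\leq\sum_{j=1}^J\mathcal E(6\delta,\tau_j).
\end{equation}
For a fixed layout and confidence, and for $R=M^{o(1)}$, we have $|G|=M^{o(1)}$ and $\delta=M^{-1/2+o(1)}$.
Hence,
\begin{equation}\label{eq:rate}
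\varepsilon\leq M^{-\gamma/2+o(1)}.
\end{equation}

For a single mode and phase-insensitive responses, only $|\alpha|$ matters, and at most $2+8\sqrt{\tau R^2L}$ intensities are needed.
For bins with $m_j\approx e^{-\tau|\alpha|^2}$, this is about $8\ln(1/\delta)$, whatever the number of bins.
If the bins are identical, they need not be read out separately.
The fraction of silent bins lies in $[0,1]$ and has the mean value $m_j(\alpha)$, so that Hoeffding's inequality applies to it as well.
This is the first click moment used in Ref.~\cite{Bohmann}.
Thus, a linear regression which passes the above conditions is certified for all quantum states, although the true response need not be linear.

\subsection{Certificate without saturation}
Some detectors cannot be driven into saturation, or they are blinded by bright light~\cite{Schapeler26}.
We therefore drop Eq.~\eqref{eq:monotone} and the saturation of the fit.
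We choose a margin $0<W<R$, set $\tau_0=L/(2W^2)$, and replace $\tau$ by $\tau+\tau_0$ in Eq.~\eqref{eq:spacing}.
For $|\alpha_0|\leq R-W$, consider
\begin{equation}
\tilde D_j(\alpha,\beta)=D_j(\alpha,\beta)\,e^{-2\tau_0(\alpha-\alpha_0)^\dagger(\beta-\alpha_0)}.
\end{equation}
The modulus of the last factor is at most $e^{\tau_0r^2/2}$, with equality for $\alpha_0=(\alpha+\beta)/2$.
Hence, $\tilde D_j$ has the type $\tau_j+\tau_0$.
On the diagonal, its norm is at most $2\delta$ on $G$ and at most $e^{-2\tau_0W^2}=\delta$ outside the ball.
With $s$ defined as before, but for $\tilde D_j$, Eq.~\eqref{eq:lipschitz} gives $s\leq2\delta+s/2$, i.e., $s\leq4\delta$.

For $|\alpha|,|\beta|\leq R-W$, we apply Eq.~\eqref{eq:offdiag} to $\tilde D_j$ with $\alpha_0=(\alpha+\beta)/2$.
The factor $e^{\tau_0r^2/2}$ cancels.
Thus, Eq.~\eqref{eq:kernel} holds in this smaller ball, with $4\delta$ and $\tau_j+\tau_0$ in the definition of $V_j$ and with the same $\ell$.

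Finally, we split $|\Psi\rangle=\int d\mu(\alpha)|\alpha\rangle\langle\alpha|\Psi\rangle$ into the integrals over the smaller ball and over its complement.
As $|\Psi\rangle\mapsto\langle\alpha|\Psi\rangle$ is an isometry, the two parts have norms of at most $1$ and $\sqrt P$, where $P=\int_{|\alpha|>R-W}Q\,d\mu$.
Omitting the second part changes $\langle\Psi|\hat O|\Psi\rangle$ by at most $2\sqrt P$, and the first part is estimated as in Eq.~\eqref{eq:schur}.
With the confidence $1-\omega$, every valid fit thus satisfies, for all states simultaneously,
\begin{equation}\label{eq:local}
\varepsilon_\rho\leq\sum_{j=1}^J\mathcal E(4\delta,\tau_j+\tau_0)+2\sqrt P .
\end{equation}
The choice $W=L/\sqrt\ell$ lowers each exponent by at most $1/(2L)$, which increases the power of $4\delta$ by a factor of at most $\sqrt e$.
The probe amplitudes therefore have to exceed the phase-space extent of the state only by a logarithmic margin.

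\section{Optimality of the method}\label{sec:optimal}
We now show that the exponent in Eq.~\eqref{eq:rate} cannot be improved with classical light.
To this end, we construct two detectors which $M$ laser pulses cannot tell apart but which respond differently to a Fock state.
They consist of $J=N$ phase-insensitive on/off bins, whose no-click probabilities $b_j(n)$ decrease to zero with the number $n$ of arriving photons.
The layout is arbitrary but fixed, $\tau_1=\tau$, and $M$ is large.

\subsection{A family of monotonic detectors}
Let $u=1/\ln M$ and $q=\lceil\ln M/\ln(1+2u)\rceil$, so that $qu=\frac12\ln M+O(1)$ and $qu^2=O(1)$.
We define an angle $\phi$ by $(1-u)(1-\cos\phi)=u^2$ and set
\begin{equation}
z=\ell+\tau(1-u)e^{i\phi},\qquad\xi=\ell+\tau-|z|.
\end{equation}
From $|z|^2=(\ell+\tau-\tau u)^2-2\ell\tau u^2$, we get
\begin{equation}\label{eq:xi}
\xi=\tau u\,[1+\gamma u+O(u^2)].
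\end{equation}
With $n_0=\lceil q/\xi\rceil=O(\ln^3M)$, we introduce the sequences
\begin{equation}
\begin{aligned}
g_1(n)&=\binom nq u^q(1-u)^{n-q}e^{in\phi},\\
g_j(n)&=e^{in\arg z}\qquad(j>1,\ n\leq n_0),
\end{aligned}
\end{equation}
and $g_j(n)=0$ for $j>1$ and $n>n_0$.
The sums $S_j=\sum_n|g_j(n)|$ are $S_1=1/u$ and $S_j=n_0+1$ for $j>1$.
For $\zeta\in\{\pm1,\pm i\}$, let
\begin{equation}\label{eq:b}
b_j^\zeta(n)=\frac{2\sum_{k>n}|g_j(k)|+|g_j(n)|+{\rm Re}[\zeta g_j(n)]}{4S_j}.
\end{equation}
Because $|{\rm Re}[\zeta g_j]|\leq|g_j|$, these numbers lie in $[0,1/2]$ and do not increase with $n$.
Moreover,
\begin{equation}\label{eq:polarization}
\sum_\zeta\zeta^\ast b_j^\zeta(n)=\frac{g_j(n)}{2S_j}.
\end{equation}

All these detectors saturate.
Indeed, $b_1^\zeta(n)$ is at most $u\sum_{k\geq n}|g_1(k)|$, which is the probability of at most $q$ successes in $n$ trials with the success probability $u$.
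A Poisson variable with the mean value $\bar n$ is at most $q$ with a probability of at most $2^qe^{-\bar n/2}$.
Thus, $m_1\leq2^qe^{-u\tau|\alpha|^2/2}$ and, likewise, $m_j\leq2^{n_0}e^{-\tau_j|\alpha|^2/2}$ for $j>1$.
All $m_j$ drop below $1/M$ at some $R^2=O(\ln^3M)$.
Since Eq.~\eqref{eq:monotone} holds as well, Eq.~\eqref{eq:rate} applies to this family.

\subsection{Response to Fock and coherent states}
For an incident Fock state with $n_0$ photons, the photon numbers $n_j$ in the bins are multinomially distributed.
Summing the multinomial series, we obtain
\begin{equation}
\begin{aligned}
\Big|\Big\langle\prod_jg_j(n_j)\Big\rangle\Big|
&=\binom{n_0}{q}(\tau u)^q\big(|z|+1-\ell-\tau\big)^{n_0-q}\\
&=\left(\frac{\tau u}{\xi}\right)^q\binom{n_0}{q}\xi^q(1-\xi)^{n_0-q}.
\end{aligned}
\end{equation}
By Eq.~\eqref{eq:xi}, the first factor is $M^{-\gamma/2}e^{O(1)}$.
The rest is a binomial probability at its mode, since $q\leq(n_0+1)\xi<q+1$, and it is therefore at least $1/(n_0+1)$.

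The probability of zero clicks is $c_0(\zeta_1,\dots,\zeta_N)=\langle\prod_jb_j^{\zeta_j}(n_j)\rangle$.
Equation~\eqref{eq:polarization} yields
\begin{equation}
\sum_{\zeta_1,\dots,\zeta_N}\zeta_1^\ast\cdots\zeta_N^\ast\,c_0(\zeta_1,\dots,\zeta_N)
=\frac{\langle\prod_jg_j(n_j)\rangle}{2^N\prod_jS_j}.
\end{equation}
We group the $4^N$ terms into pairs which differ only in the sign of $\zeta_1$.
For at least one pair of detectors, the values of $c_0$ differ by
\begin{equation}\label{eq:gap}
\Delta c_0\geq\frac{C\,M^{-\gamma/2}}{(\ln M)^{3N+1}},
\end{equation}
where $C>0$ depends only on the layout.

For coherent light, the bins are independent, and these two detectors differ only in the no-click probabilities $m_\pm$ of the first bin.
With $\bar n=\tau|\alpha|^2$, the Poisson averages are
\begin{equation}
\langle|g_1|\rangle=\frac{(u\bar n)^q}{q!}e^{-u\bar n},\qquad
|\langle g_1\rangle|=\langle|g_1|\rangle e^{-u^2\bar n}.
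\end{equation}
From Eq.~\eqref{eq:b}, we have $|m_+-m_-|\leq u|\langle g_1\rangle|/2$ and $u\langle|g_1|\rangle/2\leq m_++m_-\leq1$.
For every amplitude, the squared Hellinger distance $H^2=\sum_x(\sqrt{p_x}-\sqrt{p'_x})^2$ of the two outcome distributions thus obeys
\begin{equation}
\begin{aligned}
H^2&\leq\frac{2(m_+-m_-)^2}{m_++m_-}
\leq u\frac{(u\bar n)^q}{q!}e^{-u\bar n(1+2u)}\\
&\leq u(1+2u)^{-q}\leq\frac uM .
\end{aligned}
\end{equation}
The overlap $\sum_x\sqrt{p_xp'_x}=1-H^2/2$ is therefore at least $1-u/(2M)$ for each pulse.
By induction over the pulses, the overlap of the complete data records is at least $[1-u/(2M)]^M\geq1-u/2$, even if the amplitudes are chosen randomly or adaptively.
The total variation distance never exceeds $H$, so that it is at most $\sqrt u$ for these records.

An estimate with $\varepsilon<\Delta c_0/2$ would identify the detector.
By Le Cam's two-point argument~\cite{Tsybakov}, every calibration with $M$ pulses of classical light hence has the error
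\begin{equation}\label{eq:lower}
\varepsilon\geq\frac{\Delta c_0}{2}\geq M^{-\gamma/2-o(1)}
\end{equation}
with a probability of at least $(1-\sqrt u)/2$ for one of the two detectors.
Equations~\eqref{eq:rate} and~\eqref{eq:lower} match.
For a fixed layout, the number of pulses required for the accuracy $\varepsilon$ is
\begin{equation}\label{eq:complexity}
M=\varepsilon^{-2(1+\tau/\ell)+o(1)}.
\end{equation}
The construction also works for $\ell=0$, where $\gamma=0$.
Without loss, Eq.~\eqref{eq:gap} therefore excludes any power law.

\section{Application to linear responses}\label{sec:linear}
If the bins are known to respond linearly, the exponent can be raised to one.
We consider $N$ separately recorded bins with $\tau=(1-\ell)/N$ and
\begin{equation}\label{eq:linear}
\Gamma_j(\alpha)=\nu_j+\alpha^\dagger K_j\alpha,\qquad\kappa\tau\leq K_j\leq\tau .
\end{equation}
Here, $0\leq\nu_j\leq1$ describes the dark counts, and the Hermitian $d\times d$ matrix $K_j$ is the polarization-dependent efficiency of bin $j$.
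The constant $0<\kappa\leq1/3$ limits the imbalance.
The matrices of different bins need not commute, which covers the polarization mixing reported in Ref.~\cite{Bohmann}.

\subsection{Reconstruction of the individual bins}
We use $d^2+1$ settings with $M_0=M/(d^2+1)$ pulses each.
They are the vacuum and $\alpha=v/\sqrt\tau$, where $v$ runs through the basis vectors $e_a$ and the vectors $(e_a+e_b)/\sqrt2$ and $(e_a+ie_b)/\sqrt2$ with $a<b$.
From each no-click frequency $f$, we form $\Gamma_j'=-\ln\max\{f,e^{-2}\}$.
Since $\Gamma_j\leq2$, its mean squared error is at most $e^4/(4M_0)$.
We set $\nu_j'=\Gamma_j'(0)$ and solve the linear equations $v^\dagger K_j'v=\tau[\Gamma_j'(\alpha)-\nu_j']$.
Then we clip the eigenvalues of $K_j'$ to $[\kappa\tau,\tau]$.
This is a projection onto a convex set containing $K_j$, and it does not increase the Frobenius error.

Let $\theta_j=\|K_j'-K_j\|_{\rm op}/(\kappa\tau)$, and let $H_j$ be the Hellinger distance between the true and the estimated dark-count distribution of bin $j$.
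The latter obeys $H_j^2\leq(f-m)^2/[m(1-m)]$ with $m=e^{-\nu_j}$, and it vanishes for $m=1$.
Denoting averages over the data by overlines, we thus have
\begin{equation}\label{eq:mse}
\overline{\theta_j^2}\leq\frac{C_d}{\kappa^2M},\qquad\overline{H_j^2}\leq\frac{C_d}{M},
\end{equation}
where $C_d$ stands for constants that depend only on $d$.

\subsection{Error for arbitrary states}
We represent neighboring detectors as classical post-processings of one measurement, in the spirit of the classical-simulation method of quantum metrology~\cite{DKG}.
We omit the dark counts for the moment and interpolate, $K_j(\lambda)=(1-\lambda)K_j+\lambda K_j'$.
For a given $\lambda_0\in[0,1]$, we diagonalize $K_j(\lambda_0)^{-1/2}(K_j'-K_j)K_j(\lambda_0)^{-1/2}$.
Multiplying its orthonormal eigenvectors by $[K_j(\lambda_0)/(1-\ell)]^{1/2}$ gives a basis $v_{j1},\dots,v_{jd}$ with
\begin{equation}
K_j(\lambda)=\sum_{a=1}^dt_{ja}(\lambda)\,v_{ja}v_{ja}^\dagger,\qquad t_{ja}(\lambda_0)=1-\ell .
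\end{equation}
Near $\lambda_0$, we have $0<t_{ja}\leq1-\ell/2$.
Furthermore, $\pm(K_j'-K_j)\leq\theta_jK_j(\lambda)$ implies $|\partial_\lambda t_{ja}|\leq\theta_jt_{ja}$.

Because $\sum_{j,a}v_{ja}v_{ja}^\dagger\leq1$, there is a passive network with the output amplitudes $v_{ja}^\dagger\alpha$.
Imagine that we count the photons in its outputs, and that each photon in output $(j,a)$ triggers bin $j$ independently with the probability $t_{ja}(\lambda)$.
This reproduces the statistics of our detector for all coherent states and, hence, its POVM.
The counting measurement does not depend on $\lambda$.
Thus, the error~\eqref{eq:error} between two such detectors is at most the largest total variation distance of their click patterns for fixed photon counts.

For fixed counts, the bins are independent.
Label the photons of bin $j$ by $i$ and set $y_i=t_i/(1-t_i)\leq2/\ell$.
The bin is silent with the probability $b=\prod_i(1+y_i)^{-1}$, and $|\partial_\lambda b|\leq\theta_jb\sum_iy_i$.
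In addition,
\begin{equation}
\Big(\sum_iy_i\Big)^2\leq\frac2\ell\Big(\sum_iy_i+\sum_{i<i'}y_iy_{i'}\Big)\leq\frac2\ell\,\frac{1-b}{b}.
\end{equation}
The Fisher information of the bin vanishes if there is no photon, and otherwise it satisfies
\begin{equation}\label{eq:fisher}
\frac{(\partial_\lambda b)^2}{b(1-b)}\leq\frac{2\theta_j^2}{\ell}
\end{equation}
for all counts.
The Fisher information adds over the bins.
By the Cauchy-Schwarz inequality, half of its square root bounds the speed of a distribution in the total variation distance.

We cover $[0,1]$ with finitely many of the above neighborhoods and add the distances.
Dark counts superimpose an independent click pattern.
This cannot increase the distance, and exchanging $\nu_j$ for $\nu_j'$ adds at most $(\sum_jH_j^2)^{1/2}$.
We conclude that
\begin{equation}
\varepsilon\leq\Big(\frac{1}{2\ell}\sum_j\theta_j^2\Big)^{1/2}+\Big(\sum_jH_j^2\Big)^{1/2},
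\end{equation}
and, with Eq.~\eqref{eq:mse},
\begin{equation}\label{eq:linearupper}
\overline\varepsilon\leq\frac{C_d}{\kappa}\sqrt{\frac{N}{\ell M}} .
\end{equation}

\subsection{Comparison with quantum probes}
Finally, we allow for any strategy that uses the detector $M\geq N$ times, including entangled probes of unlimited energy, quantum memories, and feedback.
Consider the detectors with $\nu_j=0$ and $K_j=\tau e^{-\theta\sigma_j}$, where $\theta=\sqrt{\ell/(2M)}$ and $\sigma\in\{0,1\}^N$ is uniformly distributed.
All of them are post-processings of photon counting behind one lossless, balanced splitter, with the trigger probabilities $(1-\ell)e^{-\theta\sigma_j}$.
Let us append these photon counts to the data record.
Conditioned on the previous record, neither the state of the memory nor the distribution of the next counts depends on $\sigma$.
When a single $\sigma_j$ is varied from $0$ to $1$, Eq.~\eqref{eq:fisher} and the chain rule thus bound the total Fisher information by $2M\theta^2/\ell=1$.
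The two records have a total variation distance of at most $1/2$.
As in Assouad's lemma~\cite{Tsybakov}, any guess of $\sigma$ is therefore wrong in at least $N/4$ positions on average.

For a coherent state with $|\alpha|^2=1/\tau$, flipping $\sigma_j$ changes $m_j$ by at least $\theta/4$.
Two product distributions whose factors have the total variation distances $\Delta_j$ are at least $C_0\min\{1,(\sum_j\Delta_j^2)^{1/2}\}$ apart, with a universal constant $C_0>0$~\cite{Kontorovich}.
Hence, two of our detectors which differ in $n$ bins have a distance of at least $C_0\theta\sqrt n/4\geq C_0\theta n/(4\sqrt N)$.
Given an estimated POVM, we guess the nearest detector of the family, which is within $2\varepsilon$ of the true one.
For at least one $\sigma$, this yields
\begin{equation}\label{eq:linearlower}
\overline\varepsilon\geq\frac{C_0}{32}\sqrt{\frac{\ell N}{2M}} .
\end{equation}
For fixed $d$, $\kappa$, and $\ell$, Eqs.~\eqref{eq:linearupper} and~\eqref{eq:linearlower} agree up to a constant factor.
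Of the order of $N/\varepsilon^2$ pulses are necessary and sufficient to calibrate the bin-resolved POVM.
For two polarizations, five laser settings attain this scaling.

\section{Experimental imperfections and impact on the bounds}\label{sec:imperfections}
Our results are theoretical, and their assumptions have to be examined for each device.
First, the $\tau_j$ must bound the linear transmission in front of any nonlinear element.
They should be taken from transmission measurements of the passive network, and not from fitted efficiencies.
Overestimating them lowers $\gamma$ but leaves the certificates valid, as long as $\ell>0$.

Second, different units and different pulses must be independent.
Bins that are coupled by cross talk, afterpulsing, or dead time have to be merged into one unit.
For a time-multiplexed detector with two nanowires, one may choose $J=2$.
If only the total number of clicks of unequal bins is accessible, $J=1$ applies.
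Table~\ref{tab:gamma} shows the price of these choices.

Third, the probe amplitudes are assumed to be known.
If their uncertainty changes each $p_j(\cdot|\alpha)$ by at most $\delta_{\rm sys}$, we keep $M_0$ and use $\delta+\delta_{\rm sys}$ in place of $\delta$ in the rest of Sec.~\ref{sec:data}.
Our method does not reduce the uncertainty of the power reference, which limited the absolute efficiencies in Ref.~\cite{Bohmann}.
This requires a better reference or nonclassical light~\cite{Klyshko,Cohen}.

Let us also note that Eq.~\eqref{eq:complexity} is an asymptotic worst-case statement.
We do not claim that the prefactor in Eq.~\eqref{eq:main}, or its dependence on $J$, is optimal.

\section{Application of certified click detectors}\label{sec:applications}
The click moments of Ref.~\cite{SVA13} are mean values of functions of the click number with values in $[0,1]$.
The calibrated POVM therefore predicts all of them within $\varepsilon$ for any state.
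In homodyne click detection~\cite{SVA15}, this holds for every strength of the local oscillator, and the errors of the two detectors at most add.

Click detectors are also used to herald quantum states~\cite{SVA14}.
Let $\hat\sigma$ and $\hat\sigma'$ be the true and the predicted unnormalized state for a heralding event.
The complementary event contributes the opposite difference to Eq.~\eqref{eq:error}, so that $\|\hat\sigma-\hat\sigma'\|_1\leq\varepsilon$.
After normalization, the triangle inequality gives
\begin{equation}
\frac12\left\|\frac{\hat\sigma}{{\rm tr}\,\hat\sigma}-\frac{\hat\sigma'}{{\rm tr}\,\hat\sigma'}\right\|_1
\leq\frac{\varepsilon}{{\rm tr}\,\hat\sigma'} .
\end{equation}
For a known source, a calibration with laser light thus certifies the heralded nonclassical state.

\section{Conclusion}\label{sec:conclusion}
We have extended the direct calibration of click-counting detectors to unequal, polarization-dependent, and nonlinear bins, and we have supplied it with an error bound for arbitrary quantum light.
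The error is governed by the exponent $\gamma=\ell/(\ell+\tau)$, which is fixed by the loss and the splitting.
We have proved that this exponent is optimal for classical probes.

For linear responses, we have reconstructed every bin individually.
The resulting error scales as $\sqrt{N/M}$ for all states, and for fixed loss, imbalance, and mode number, quantum probes can improve it by at most a constant factor.

\end{document}
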